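\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}

\title{Ehrhart polynomials of pseudointegral $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational polytope is pseudointegral if its Ehrhart function is a polynomial. We determine all polynomials that arise in this way in dimension three. There is a pseudointegral $3$-polytope with $i$ interior lattice points, $b$ boundary lattice points, and normalized volume $v\ge1$ if and only if $b\ge3$ and either $i=0$ and $v\ge b-3$, or $i\ge1$ and $v\ge 2b+i-5$.

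In particular, a pseudointegral $3$-polytope with a single interior lattice point can have arbitrarily many boundary lattice points. This is impossible for pseudointegral polygons, and for integral polytopes of any fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Ehrhart function} of a convex polytope $P\subseteq\R^d$ is $\ehr_P(t)\coloneqq|tP\cap\Z^d|$, for $t\in\Z_{\ge1}$. It is a polynomial when $P$ is integral, and also for many rational polytopes that are not integral. A rational polytope with a polynomial Ehrhart function is called a \textbf{pseudointegral polytope}, or \textbf{PIP}. A basic problem of Ehrhart theory is to decide which polynomials occur.

In the plane, the polynomial is determined by the numbers $i$ and $b$ of interior and boundary lattice points. Scott \cite{Sco} settled the integral case: for $i\ge1$, the possible pairs are those with $3\le b\le2i+6$, together with $(1,9)$. Pseudointegral polygons were studied by McAllister and Woods \cite{MWo} and by McAllister and Moriarity \cite{MM}, and Bohnert \cite{Boh} found the first ones beyond Scott's upper bound. McAllister and Williford \cite{MWi} realized all positive pairs with $b\le5i+4$, and they proved that $b\le9$ for triangles with $i=1$. Recently, Lis \cite{Lis} showed that every $b\ge1$ occurs when $i\ge2$, whereas $b\le11$ when $i=1$.

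In dimension three, the polynomial is determined by $i$, $b$, and the normalized volume $v\coloneqq6\operatorname{vol}(P)$. For integral polytopes, the possible triples are known when $i=0$ \cite{HT,Tre}, and by computer classification when $i\in\{1,2\}$ \cite{Kas,BK}. For general $i$, see the inequalities conjectured in \cite[Conjecture~8.7]{Bal}. Our main result solves the three-dimensional problem for PIPs.

\begin{theorem}\label{thm:main}
Let $i,b\ge0$ and $v\ge1$ be integers. There is a $3$-dimensional PIP in $\R^3$ with $i$ interior lattice points, $b$ boundary lattice points, and normalized volume $v$ if and only if $b\ge3$ and
\[
v\ \ge\ \begin{cases} b-3&\text{if } i=0,\\ 2b+i-5&\text{if } i\ge1.\end{cases}
\]
The Ehrhart polynomials of $3$-dimensional PIPs in $\R^3$ are exactly the polynomials
\begin{equation}\label{eq:ehr}
\frac v6\,t^3+\frac{b-2}{2}\,t^2+\Bigl(i+\frac b2-\frac v6\Bigr)t+1
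\end{equation}
for such triples $(i,b,v)$.
\end{theorem}

Integral $3$-polytopes with $i\ge1$ are subject to two classical restrictions. The first is Hibi's lower bound $v\ge2b+3i-7$ \cite{Hib}. Theorem~\ref{thm:main} gives its sharp replacement for PIPs. The second is Hensley's theorem \cite{Hen}, which bounds $v$ and $b$ in terms of $i$. For example, $v\le72$ when $i=1$ \cite{Kas}. No such bound survives for PIPs. It fails even for \textbf{pseudoreflexive} polytopes, which are the PIPs whose dual is an integral polytope \cite{MWi}.

\begin{corollary}\label{cor:prp}
Every positive even integer is the normalized volume of a pseudoreflexive $3$-polytope. For each $d\ge3$, pseudoreflexive $d$-polytopes have unbounded volume and unboundedly many boundary lattice points.
\end{corollary}

\begin{example}\label{exm}
For an integer $\kappa\ge3$, let $P$ be the set of $(x,y,z)\in\R^3$ at which each of
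\[
y,\quad 4x+y,\quad(2\kappa^2-4\kappa-2)x-(2\kappa+1)y,\quad-2\kappa^2x-(4\kappa^2-2\kappa-1)y
\]
is at most $1$, and $0\le z\le2+f(x,y)$ for each $f$ among
\begin{gather*}
\kappa x+(2\kappa-3)y,\qquad-\kappa x-y,\qquad-(\kappa+4)x-y,\\
-(4\kappa^2-9\kappa-2)x+(4\kappa+1)y,\qquad(4\kappa^2-\kappa)x+(8\kappa^2-6\kappa-1)y.
\end{gather*}
Then $P$ is a PIP with $(i,b,v)=(1,\kappa+4,2\kappa+4)$. It is an instance of Case~2 in Section~\ref{sec:interior}, written in coordinates.
\end{example}

Most of our PIPs are regions under the graph of a concave function on a pseudoreflexive polygon. We describe that polygon by unrolling it onto a strip, as is done for triangles in \cite[Section~6]{MWi}. The piecewise shears involved are the mutations of \cite{ACGK,KNP}, whose relation to period collapse is explained in \cite{KW}. They also appear in almost toric geometry \cite{Sym}. The key step here is to use mutations to crowd all vertices of the polygon into a very short interval of the strip. The polygon then supports concave functions that are very large on average but small at its interior lattice point.

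Section~\ref{sec:prelim} collects two elementary tools, and Section~\ref{sec:lower} proves that the inequalities in Theorem~\ref{thm:main} are necessary. We construct the polygons in Section~\ref{sec:charts}, the polytopes above them in Section~\ref{sec:lift}, and the required functions in Section~\ref{sec:blocks}. Sections~\ref{sec:interior} and~\ref{sec:hollow} complete the proof for $i\ge1$ and $i=0$, respectively.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts; see \cite{BR}. If $P\subseteq\R^3$ is a $3$-dimensional rational polytope, then $\ehr_P$ is a quasipolynomial with leading term $\operatorname{vol}(P)t^3$ and with $\ehr_P(0)=1$. By Ehrhart--Macdonald reciprocity, $tP$ has $-\ehr_P(-t)$ interior lattice points.

Suppose that $P$ is a PIP. The values at $t=0,\pm1$ show that $\ehr_P$ is the polynomial~\eqref{eq:ehr}. Its third difference $v$ is an integer. Reciprocity now gives
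\begin{equation}\label{eq:counts}
|\partial(tP)\cap\Z^3|=(b-2)t^2+2,\qquad|(2P)^\circ\cap\Z^3|=v+2i-b+3.
\end{equation}

Write $y_+\coloneqq\max\{y,0\}$, and let $\{y\}$ be the fractional part of $y$. Let $g\colon\R\to\R$ be continuous, piecewise linear, and compactly supported, and suppose that its slope increases by $s_\nu$ at the breakpoint $y_\nu$. Then
\begin{equation}\label{eq:trap}
\sum_{x\in\Z}g(x)=\int_\R g+\frac12\sum_\nu s_\nu\{y_\nu\}(1-\{y_\nu\}).
\end{equation}
Indeed, $g(x)=\sum_\nu s_\nu(x-y_\nu)_+$, and the trapezoid rule overestimates the integral of $(x-y)_+$ by $\frac12\{y\}(1-\{y\})$. In particular, opposite changes of slope at $y$ and $y'$ cancel in~\eqref{eq:trap} whenever $y'\equiv\pm y\pmod1$.

\section{A lower bound on the volume}\label{sec:lower}

The bound comes from a variant of the sumset inequalities of Freiman and Ruzsa \cite{Ruz}. The induction below is modeled on the usual proof of Freiman's lemma. Additive methods were applied to integral polytopes in a different way by Stapledon \cite{Sta}.

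\begin{lemma}\label{lem:sumset}
Let $I,B\subseteq\R^3$ be disjoint finite sets with $|I|\ge1$ and $|B|\ge3$. Suppose that no line meeting $I$ contains three points of $B$, and let $A\coloneqq I\cup B$. Then $|I+A|\ge3|I|+|B|-2$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Equality holds when $|I|=1$, so assume that $|I|\ge2$. Note that $A$ is not collinear.

Suppose first that some vertex $p$ of $\conv A$ lies in $I$. Choose two edges at $p$, and let $a_1,a_2$ be the points of $A\smallsetminus\{p\}$ nearest to $p$ on these edges. None of $2p$, $p+a_1$, $p+a_2$ is a sum of two points of $A\smallsetminus\{p\}$. Deleting $p$ therefore loses at least three sums, and induction applies.

Suppose next that all vertices lie in $B$ and that $|B|\ge4$. A generic linear functional is maximized on $A$ at some $a\in B$, and on $I$ at some $p$. Deleting $a$ loses the sum $p+a$, and induction applies again.

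In the remaining case, $\conv A$ is a triangle with vertex set $B$. In barycentric coordinates, $B$ consists of the unit vectors, while the points of $I$ have coordinates in $[0,1)$ that add up to $1$. Hence the $3|I|$ sums in $I+B$ are distinct, and we need just one more. If $I+I\subseteq I+B$, then the image of $I$ in $(\R/\Z)^3$ is finite, nonempty, and closed under addition. It must then contain $0$, which is impossible.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Some dilate of $P$ is integral and so has at least four boundary lattice points. Thus $b\ge3$ by~\eqref{eq:counts}. If $i=0$, the second equation in~\eqref{eq:counts} gives $v\ge b-3$.

If $i\ge1$, apply Lemma~\ref{lem:sumset} to the sets $I$ and $B$ of interior and boundary lattice points of $P$. Since $I+A\subseteq(2P)^\circ$, we get $v+2i-b+3\ge3i+b-2$, which is the claimed inequality.
\end{proof}

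\section{Polar charts}\label{sec:charts}

Let $H\coloneqq\{(x,n)\in\R^2:n>0\}$, and let $T(x,n)\coloneqq(x+n,n)$. We call $x/n$ the \textbf{position} of $(x,n)$, so $T$ increases positions by $1$. We name rays and sectors of $H$ by their positions. For $\delta=p/r$ in lowest terms with $r>0$, put
\[
a_\delta\coloneqq(p,r),\qquad\ell_\delta(x,n)\coloneqq rx-pn,\qquad S_\delta(u)\coloneqq u-\ell_\delta(u)\,a_\delta.
\]
Thus $\ell_\delta(u)=\det(u,a_\delta)$, and $S_\delta\in\mathrm{SL}_2(\Z)$ is a shear fixing the ray $\delta$.

\begin{definition}
A \textbf{chart} of \textbf{period} $W\in\Z_{\ge1}$ is a continuous $T^W$-invariant map $\Phi\colon H\to\R^2\smallsetminus\{0\}$ with the following properties.
\begin{enumerate}
\item It induces a bijection $H/\langle T^W\rangle\to\R^2\smallsetminus\{0\}$.
\item There is a discrete $W$-periodic set of rational positions, called \textbf{nodes}, such that $\Phi$ is given by a matrix in $\mathrm{SL}_2(\Z)$ between any two consecutive nodes.
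\item If this matrix is $A$ just to the left of a node $\delta$, then it is $AS_\delta^k$ just to the right, for an integer $k\ge1$ called the \textbf{multiplicity} of $\delta$.
\end{enumerate}
\end{definition}

A chart labels the nonzero lattice points of the plane by the pairs $(x,n)$ with $n\in\Z_{\ge1}$ and $x\in\Z/Wn\Z$.

\begin{lemma}[Mutation]\label{lem:mut}
Let $\delta$ be a node of $\Phi$ of multiplicity $k$. Let $a\coloneqq\Phi(a_\delta)$, and define $\delta'$ modulo $W$ by $\Phi(a_{\delta'})=-a$. Put
\[
\Psi(y)\coloneqq y+k\det(y,a)_+\,a.
\]
Then $\Psi\circ\Phi$ is a chart in which $\delta$ is no longer a node, the multiplicity at $\delta'$ has increased by $k$, and all other multiplicities are unchanged.
\end{lemma}

\begin{proof}
Let $S(y)\coloneqq y-\det(y,a)a$. Then $AS_\epsilon=SA$ whenever $A\in\mathrm{SL}_2(\Z)$ and $Aa_\epsilon=\pm a$. The bijection $\Psi$ equals $S^{-k}$ on one side of the line $\R a$ and is the identity on the other. The side on which it equals $S^{-k}$ lies just to the right of $\delta$ and just to the left of $\delta'$. The claims follow.
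\end{proof}

\begin{definition}
A \textbf{window} for $W\in\{1,2\}$ is an interval $[\delta_-,\delta_+]\subseteq[0,W/2]$ whose endpoints are Farey neighbors, meaning that $\ell_{\delta_-}(a_{\delta_+})=1$. A \textbf{window} for $W=4$ is an interval $[\gamma_{j+1},\gamma_j]$ with $j\ge0$, where $\gamma_j\coloneqq(j+1)/(2j+1)$. Its endpoints are also Farey neighbors.
\end{definition}

\begin{proposition}\label{prop:chart}
Let $J=[\delta_-,\delta_+]$ be a window for $W\in\{1,2,4\}$. There is a chart $\Phi$ of period $W$ whose nodes all lie in $J+W\Z$, and in which $\delta_-$ and $\delta_+$ have multiplicity at least $2$. If $W$ is even, we may also require that $\Phi(u)\equiv u\pmod2$ for all $u\in H\cap\Z^2$.
\end{proposition}

\begin{proof}
Write $a_\pm\coloneqq a_{\delta_\pm}$ and $S_\pm\coloneqq S_{\delta_\pm}$. Call $[\delta_+,\delta_-+W]$ the outer sector. We first construct a chart in which $\delta_\pm$ have multiplicity at least $2$ and the image of the outer sector has angle less than $\pi$. We start with the identity matrix on $[0,\delta_-]$ and prescribe the nodes, adding multiplicities if two nodes coincide.

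\emph{Suppose that $W\in\{1,2\}$.} Let $\delta_*$ be the position of $a_-+a_+$. Give the nodes $\delta_-,\delta_*,\delta_+,W/2,W$ the multiplicities $2,2,2,W,4/W$, respectively. We have
\[
S_-^2S_{\delta_*}^2S_+^2=-\mathrm{Id},\qquad S_{W/2}^{W}S_W^{4/W}=-T^{-W}.
\]
The first identity is checked on the basis $a_-,a_+$, and the second by multiplying matrices. The product over one period is $T^{-W}$, so these data define a $T^W$-invariant map $\Phi$.

This map preserves orientation on each sector, so one period winds around the origin a positive whole number of times. It sends $a_-$, $a_-+a_+$, $a_+$ to $a_-$, $a_+-a_-$, $-a_+$. It therefore enlarges the angle of the sector $J$ by exactly $\pi$. It equals $\pm\mathrm{Id}$ on the rest of $[0,W/2]$, and it is linear on $[W/2,W]$. The total angle is thus less than $3\pi$, so it is $2\pi$. Hence $\Phi$ is a chart, and the image of the outer sector has angle less than $\pi$.

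\emph{Suppose that $W=4$ and $J=[\gamma_{j+1},\gamma_j]$.} Give each of $\delta_-,\delta_+,1,4$ multiplicity $2$. Independently of $j$,
\[
S_-^2S_+^2=\begin{bmatrix}-5&2\\-8&3\end{bmatrix},\qquad S_1^2S_4^2=\begin{bmatrix}3&-14\\8&-37\end{bmatrix},
\]
and the product of these matrices is $T^{-4}$. There are at most four sectors in a period, so the total angle is less than $4\pi$, and we again have a chart. Since
\[
(j+3)\Phi(a_-)+(j+2)\Phi(a_+)=(j+3)a_-+(j+2)(a_+-2a_-)=(0,-1)=-\Phi(a_4),
\]
Lemma~\ref{lem:mut} moves the node $4$ into $J$. Afterwards, up to a linear map, the chart is the identity on $[1,\delta_-+4]$ and sends $a_+$ to $S_1^{-2}a_+=(1-j,1)$. The image of the outer sector then lies in an open half-plane, so its angle is less than $\pi$.

\emph{Clearing the outer sector.} Let $K$ be the image of the outer sector, and suppose that a node $\delta$ lies in the interior of that sector. Since $K$ is a pointed convex cone containing $a=\Phi(a_\delta)$, we have $-a\notin K$ and $\Psi(K)\subseteq K$. So Lemma~\ref{lem:mut} moves this node into $J+W\Z$, and the new image of the outer sector still has angle less than $\pi$. We repeat until no such node remains.

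When $W$ is even, all multiplicities are even throughout. Every matrix of the chart is then congruent to the identity modulo $2$.
\end{proof}

\section{Polytopes above a chart}\label{sec:lift}

Fix $W\in\{1,2,4\}$, and let $\Sigma\coloneqq\{(x,n):0<n\le1\}$.

\begin{definition}
A continuous $T^W$-invariant function $\beta\colon\Sigma\to\R$ is \textbf{admissible} if
\begin{enumerate}
\item one period of $\Sigma$ can be cut into finitely many rational polygons on each of which $\beta$ is affine with integer coefficients, and
\item for every $\delta$, the function $n\mapsto\beta(\delta n,n)$ is concave and tends to $0$ as $n\to0$.
\end{enumerate}
The \textbf{profile} of $\beta$ is $\bar\beta(\delta)\coloneqq\lim_{n\to0}\beta(\delta n,n)/n$.
\end{definition}

A segment along which two different affine pieces meet is a \textbf{crease}. Each crease is either convex or concave. If a crease lies on the ray $\delta$, then the piece on its right minus the piece on its left is $j\ell_\delta$ for an integer $j$, called the \textbf{jump}. Such a crease is convex exactly when $j>0$. Let $j_\beta(\delta)$ be the largest positive jump on the ray $\delta$, or $0$ if there is none.

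\begin{definition}
Let $J=[\delta_-,\delta_+]$ be a window. An admissible function $\beta$ \textbf{fits} $J$ if $\beta\ge0$ and all convex creases of $\beta$ lie on the rays $\delta_\pm+W\Z$. The \textbf{load} of an admissible function $\beta$ on $J$ is
\[
\sup_{\delta\in J\cap\Q}\Bigl(\bar\beta(\delta)+\frac{j_\beta(\delta)}{2r}\Bigr),\qquad\text{where $r$ is the denominator of $\delta$.}
\]
\end{definition}

The load of a sum is at most the sum of the loads.

\begin{lemma}\label{lem:concave}
Suppose that $\beta$ fits $J$ with load at most $m$, where $m\in\Q_{>0}$. Let $\Phi$ be the chart of Proposition~\ref{prop:chart}. Define $F$ on $Q\coloneqq\Phi(\Sigma)\cup\{0\}$ by $F(0)\coloneqq m$ and
\[
F(\Phi(x,n))\coloneqq m(1-n)+\beta(x,n).
\]
Then $P\coloneqq\{(y,z):y\in Q,\ 0\le z\le F(y)\}$ is a convex rational $3$-polytope.
\end{lemma}

\begin{proof}
The function $F$ is nonnegative, continuous, and piecewise affine with rational data. It has no convex crease away from the images of the nodal rays, because $\Phi$ is locally linear there.

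Consider a generic point on the ray of a node $\delta=p/r\in J$ of multiplicity $k$. After a linear change of coordinates, $\Phi$ is the identity on the left of the ray and $S_\delta^k$ on the right. Near our point, let $m(1-n)+\beta$ equal $f$ on the left and $f+j\ell_\delta$ on the right. The derivative of $f$ in the direction $a_\delta$ is $r(\rho-m)$, where $\rho$ is the derivative of $n\mapsto\beta(\delta n,n)$. By concavity along the ray, $\rho\le\bar\beta(\delta)$. Now $F=f$ on the left, while on the right
\[
F=(f+j\ell_\delta)\circ S_\delta^{-k}=f+\bigl(j+kr(\rho-m)\bigr)\ell_\delta.
\]
Thus $F$ is concave near our point if $\rho+j/(kr)\le m$. This follows from the bound on the load, since $j>0$ implies that $\delta=\delta_\pm$ and hence that $k\ge2$.

A continuous piecewise affine function on a convex domain is concave if it has no convex crease. The calculation above with $\beta=0$, carried out on all of $H$, shows that $\Phi(x,n)\mapsto n$ is a convex function on the plane. So $Q$ is a convex polygon, and then $F$ is concave on $Q$.
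\end{proof}

For $t\in\Z_{\ge1}$ and $0<n\le t$, write $\beta_t(x,n)\coloneqq t\beta(x/t,n/t)$. This is an integer at lattice points. We say that $\beta$ has \textbf{type} $(\kappa,\Lambda)$ if, for all $t\in\Z_{\ge1}$,
\[
\sum_{n=1}^t\ \sum_{x\in\Z/Wn\Z}\beta_t(x,n)=\kappa\sum_{n=1}^tn^2+\Lambda\binom{t+1}3.
\]
Types are additive. For example, the function $n$ has type $(W,0)$.

\begin{proposition}\label{prop:count}
Let $W\in\{1,2\}$, $W'\in\{1,W\}$, and $m\in\Z_{\ge1}$. Suppose that $\beta$ has type $(\kappa,\Lambda)$ and fits a window with load at most $m$. Then there is a PIP with
\[
(i,b,v)=(m-1,\ \kappa+W'+2,\ mW+2\kappa+\Lambda).
\]
\end{proposition}

\begin{proof}
First let $W'=W$, and take $P$ from Lemma~\ref{lem:concave}. The polytope $tP$ has $mt+1$ lattice points above the origin and $m(t-n)+\beta_t(x,n)+1$ above the lattice point $\Phi(x,n)$. Since $\sum_{n=1}^tn(t-n)=\binom{t+1}3$, we obtain
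\begin{equation}\label{eq:total}
\ehr_P(t)=1+mt+W'\binom{t+1}2+(mW+\Lambda)\binom{t+1}3+\kappa\sum_{n=1}^tn^2.
\end{equation}

If $W=2$ and $W'=1$, replace $P$ by its image under $(y,z)\mapsto(y,z+y_1/2)$. Each column in $tP$ has integer length. It therefore loses one lattice point when $y_1$ is odd, and none otherwise. Since $\Phi(u)\equiv u\pmod2$, exactly $n$ of the $2n$ columns with a given $n$ lose a point. So~\eqref{eq:total} holds in this case as well. Now compare~\eqref{eq:total} with~\eqref{eq:ehr}.
\end{proof}

\section{Functions with polynomial sums}\label{sec:blocks}

If $g\colon\Sigma\to\R$ vanishes outside a bounded range of positions, write $[g]\coloneqq\sum_{k\in\Z}g\circ T^{kW}$. Summing $[g]$ over one period is the same as summing $g$ over the whole strip. In this section $W\in\{1,2\}$. All of the named periodic functions below are visibly admissible.

\subsection*{Sawteeth}
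For $\delta=p/r\in[0,W/2)$, let $\omega_\delta$ be the $T^W$-invariant function with
\[
\omega_\delta(x,n)\coloneqq\begin{cases}(2p/W-r)\,x&\text{on the sector }[-\delta,\delta],\\(2p/W)\,x-pn&\text{on the sector }[\delta,W-\delta].\end{cases}
\]
It is odd in $x$, so its type is $(0,0)$. We have $\omega_0=0$. For $\delta>0$, its only creases are a jump of $1$ at $\delta$ and a jump of $-1$ at $-\delta$. Its profile attains its minimum $-p+2p^2/(Wr)$ at $\delta$.

\begin{lemma}\label{lem:sigma}
Let $h\ge2$ and $c\ge0$ be integers with $Wh\ge3$. There is an integer $j\ge0$ such that, with $\delta\coloneqq j/(hj+1)$, the function $\sigma\coloneqq cn+\omega_\delta$ fits the window $[\delta,1/h]$ with load at most $5/4$. It has type $(Wc,0)$, and $\sigma=0$ if $j=0$.
\end{lemma}

\begin{proof}
Put $\mu_j\coloneqq j-2j^2/(W(hj+1))$. Then $\mu_0=0$, $\mu_{j+1}\le\mu_j+1$, and $\mu_j\to\infty$. Choose $j$ with $\mu_j\le c<\mu_{j+1}$. The minimum of $\bar\sigma$ is $\bar\sigma(\delta)=c-\mu_j\in[0,1)$. So $\sigma\ge0$, and $c=0$ if $j=0$.

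If $j\ge1$, the jump at $\delta$ adds $1/(2hj+2)\le1/6$ to the load at that point. On the window, $\bar\sigma$ has slope $2j/W$, and the window has length $1/(h(hj+1))$. Hence $\bar\sigma$ increases across it by at most $2/(Wh^2)\le1/4$.
\end{proof}

\subsection*{Tents}
For $\delta=p/r$, define
\[
\tau_\delta\coloneqq\bigl[\min\{\ell_\delta,\,2rn-\ell_\delta\}_+\bigr],\qquad\chi_\delta\coloneqq\bigl[\min\{\ell_\delta,\,2rn-\ell_\delta,\,r(1-n)\}_+\bigr].
\]
Both are nonnegative. Their convex creases lie on the rays $\delta+W\Z$ and have jumps at most $2$. They have the same profile, which is the constant $r$ if $W=1$, and is $r$ times the distance to $\delta+2\Z$ if $W=2$.

\begin{lemma}
The functions $\tau_\delta$ and $\chi_\delta$ have types $(r,0)$ and $(0,r)$, respectively.
\end{lemma}

\begin{proof}
Fix integers $1\le n\le t$. Put $h\coloneqq n$ for $\tau_\delta$, and $h\coloneqq\min\{n,t-n\}$ for $\chi_\delta$. We must sum a trapezoidal function of $x$ with height $rh$ and breakpoints
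\[
\delta n,\quad\delta n+h,\quad\delta n+2n-h,\quad\delta n+2n.
\]
These are congruent modulo $1$, so the sum is $rh(2n-h)$ by~\eqref{eq:trap}. For $\tau_\delta$ this is $rn^2$. For $\chi_\delta$ it is $r\bigl(n^2-(2n-t)_+^2\bigr)$, and summing over $n$ leaves $r\bigl((t-1)^2+(t-3)^2+\dotsb\bigr)=r\binom{t+1}3$.
\end{proof}

\subsection*{Two exceptional functions}
When $W=1$, Lemma~\ref{lem:sigma} allows us to combine $\sigma$ with $\chi_{1/h}$ only for $h\ge3$. The next two lemmas supply substitutes of types $(0,2)$ and $(0,1)$.

\begin{lemma}\label{lem:eta}
For $W=1$, the function $\eta\coloneqq\bigl[\min\{2n-3|x|,\,6(1-n)\}_+\bigr]$ has type $(0,2)$.
\end{lemma}

\begin{proof}
Let $s(n)\coloneqq\sum_{x\in\Z}(2n-3|x|)_+$, which vanishes for $n\le0$. For $n\ge1$, Equation~\eqref{eq:trap} gives $s(n)=4n^2/3$ if $3\mid n$, and $s(n)=(4n^2+2)/3$ otherwise. Hence
\[
\sum_ns(n)z^n=\frac{2z(1-z^4)}{(1-z)^3(1-z^3)}.
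\]
For $n\le t$, we have
\[
\min\{2n-3|x|,\,6(t-n)\}_+=(2n-3|x|)_+-(2(4n-3t)-3|x|)_+.
\]
The sum that defines the type is therefore $\sum_{n\le t}s(n)-\sum_{j\ge0}s(t-4j)$. Its generating function is
\[
\frac{2z(1-z^4)}{(1-z)^3(1-z^3)}\Bigl(\frac1{1-z}-\frac1{1-z^4}\Bigr)=\frac{2z^2}{(1-z)^4}=\sum_t2\binom{t+1}3z^t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zeta}
For $W=1$ and each $k\ge3$, there is a function $\zeta_k$ of type $(0,1)$ that fits the window $J=[\frac1{k+1},\frac1k]$ with load $3+2/k$.
\end{lemma}

\begin{proof}
Let $g$ be the minimum of the three linear forms
\[
2(k+1)\bigl((k+1)x-n\bigr),\quad(2+4k-2k^2)x+(2k^2-2k-2)n,\quad2k\bigl((k+1)n-kx\bigr).
\]
They are active in this order, with breaks on the rays $1/2$ and $1$. We have $g\ge0$ exactly on the sector $K\coloneqq[\frac1{k+1},1+\frac1k]$. Put $\zeta_k\coloneqq[\min\{g,1-n\}_+]$.

The convex creases of $\zeta_k$ lie at $\frac1{k+1}$ and $\frac1k$ modulo $1$, with jumps $2(k+1)$ and $2k$. On $J$, the profile is the linear function $g(\delta,1)+g(\delta+1,1)$, whose values at the endpoints are $2k/(k+1)$ and $2(k+1)/k$. So $\zeta_k$ fits $J$ with load $3+2/k$.

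To find the type, subdivide $K$ by the vectors
\[
u_j\coloneqq(1,k+1-j)\quad(0\le j\le k),\qquad u_{k+1}\coloneqq(k+1,k),
\]
and subdivide the sector $J$ by the vectors
\[
u'_j\coloneqq(1,k+1)+j(2,2k+1)\quad(0\le j<k),\qquad u'_k\coloneqq(2,2k+1),\qquad u'_{k+1}\coloneqq(1,k).
\]
In each list the positions increase, and consecutive vectors form a basis of $\Z^2$. Thus $u_j\mapsto u_j'$ extends piecewise linearly to a bijection $K\cap\Z^2\to J\cap\Z^2$. The function $n+g$ is linear between consecutive $u_j$, and its value at $u_j$ is the second coordinate of $u_j'$. Therefore
\[
\sum_{K\cap\Z^2}(t-n-g)_+=\sum_{J\cap\Z^2}(t-n)_+.
\]
On $K$ we have $\min\{g,t-n\}_+=(t-n)_+-(t-n-g)_+$. So the sum that defines the type equals the sum of $(t-n)_+$ over $K\smallsetminus J=(\frac1k,1+\frac1k]$. This sector is exactly one period, and the sum is $\sum_{n=1}^t n(t-n)=\binom{t+1}3$.
\end{proof}

\section{PIPs with interior lattice points}\label{sec:interior}

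\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main} for $i\ge1$]
Let $b\ge3$ and $e\coloneqq v-(2b+i-5)\ge0$. We apply Proposition~\ref{prop:count} with $m\coloneqq i+1\ge2$. It suffices to find a function $\beta$ that fits a window with load at most $m$ and whose type is given by one row of this table:
\[
\begin{array}{c|c|c}
(W,W')&\kappa&\Lambda\\\hline
(1,1)&b-3&e\\
(2,2)&b-4&e-i+1\\
(2,1)&b-3&e-i-1
\end{array}
\]

\emph{Case 1: $e\ge i+3$.} Take $W=2$, and choose $W'$ so that $\kappa$ is even. Then $\kappa\ge0$ and $\Lambda\ge2$. Take $\sigma$, $j$, and the window from Lemma~\ref{lem:sigma}, with $h=\Lambda$ and $c=\kappa/2$. Put $\beta\coloneqq\sigma+\chi_{1/\Lambda}$. The load of $\chi_{1/\Lambda}$ is at most $\max\{1/(\Lambda j+1),1/\Lambda\}$. So the load of $\beta$ is at most $1$ if $j=0$, and at most $5/4+1/2$ otherwise.

\emph{Case 2: $e\in\{i+1,i+2\}$, or $e\in\{i-1,i\}$ and $b\ge4$.} Take $W=2$, with $W'=1$ in the first situation and $W'=2$ in the second. Then $\kappa\ge0$ and $\Lambda\in\{0,1\}$. If $\kappa\ge1$, use $\beta\coloneqq\tau_{1/\kappa}+\Lambda\chi_0$ on the window $[0,1/\kappa]$. If $\kappa=0$, use $\beta\coloneqq\Lambda\chi_0$ on $[0,1]$. Each summand has load at most $1$.

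In all remaining cases we take $W=W'=1$.

\emph{Case 3: $b=3$ and $e\le i$.} For $e\le1$, use $\beta\coloneqq e\chi_0$ on $[0,1/2]$. For $e\ge2$, use $\beta\coloneqq\chi_{1/e}$ on $[0,1/e]$. The load is at most $e+1\le m$.

We are left with $b\ge4$ and $e\le i-2$. Thus $\kappa\ge1$ and $m\ge e+3$.

\emph{Case 4: $e\in\{0,1\}$.} Let $k\coloneqq3\kappa+2$, and use
\[
\beta\coloneqq\kappa\,(n+\omega_{1/k})+e\,\zeta_k
\]
on $[\frac1{k+1},\frac1k]$. The function $n+\omega_{1/k}$ is nonnegative. Its profile decreases from $3/(k+1)$ to $2/k$ across the window, and its jump at $1/k$ adds $1/(2k)$. Its load is therefore at most $3/k$. So the load of $\beta$ is at most $3e+1\le m$.

\emph{Case 5: $e=2$.} Take $\sigma$ and the window from Lemma~\ref{lem:sigma}, with $h=3$ and $c=\kappa-1$. Put
\[
\beta\coloneqq\eta+(n+\omega_{1/3})+\sigma.
\]
All three summands are nonnegative. Modulo $1$, the convex creases of $\eta$ are jumps of $1$ on the rays $1/3$ and $2/3$. The second is canceled by the jump of $\omega_{1/3}$ at $-1/3$, so $\beta$ fits the window. On $[0,1/3]$, the first two summands have profiles $2-3\delta$ and $1-\delta$, and each jump at $1/3$ adds $1/6$ at that point. The load is thus at most $2+1+5/4<5\le m$.

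\emph{Case 6: $e\ge3$.} Take $\sigma$ and the window from Lemma~\ref{lem:sigma}, with $h=e$ and $c=\kappa$. Put $\beta\coloneqq\sigma+\chi_{1/e}$. The load is at most $5/4+e+1/e<m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prp}]
Take $i=1$ and $e=0$, so that $v=2b-4$ with $b\ge3$ arbitrary. Case~2 or Case~3 applies, with $W'=W$, $m=2$, and $\beta$ homogeneous. Every facet inequality of $P$ then has one of the forms $z\ge0$, $f(y)\le1$, or $z\le2+f(y)$, where $f$ is an integral linear form. Hence $P-(0,0,1)$ has an integral dual. For $d>3$, take the product of this translate with $[-1,1]^{d-3}$.
\end{proof}

\section{PIPs without interior lattice points}\label{sec:hollow}

For $i=0$ and large $b$, we use the charts of period $4$. Recall that $\gamma_k=(k+1)/(2k+1)$.

\begin{lemma}\label{lem:hollow}
Let $W=4$. For each integer $\kappa\ge8$, there is a homogeneous admissible function $\beta$ that fits a window with load at most $1$ and satisfies $\sum_{x\in\Z/4n\Z}\beta_t(x,n)=\kappa n^2$ for all integers $1\le n\le t$.
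\end{lemma}

\begin{proof}
For $\delta=p/r$ and $\epsilon\equiv\pm\delta\pmod1$, define the \textbf{ramp}
\[
R(\delta,\epsilon)\coloneqq r(x-\delta n)_+-r(x-\epsilon n)_+.
\]
It has a jump of $1$ at $\delta$ and a jump of $-1$ at $\epsilon$. Its \textbf{height} is $r(\epsilon-\delta)$, and its \textbf{weight} is its height times $(9-\delta-\epsilon)/2$.

Let $g$ be a sum of ramps whose heights add up to $0$. Then $g$ vanishes outside a bounded range of positions, and $\int g(x,1)\,dx$ is the total weight. By~\eqref{eq:trap}, $\sum_{x\in\Z}g(x,n)$ is $n^2$ times the total weight. We take $\beta\coloneqq[g]$ on the window $[\gamma_{j+1},\gamma_j]$, using the following ramps of index $k\in\{j,j+1\}$:
\[
\begin{array}{l|c|c}
\text{ramp}&\text{height}&\text{weight}\\\hline
U_k\coloneqq R(\gamma_k,\,2-\gamma_k)&2k&7k\\
U_k'\coloneqq R(\gamma_k,\,1+\gamma_k)&2k+1&7k+3\\
D_k\coloneqq R(4+\gamma_k,\,3+\gamma_k)&-2k-1&-k\\
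D_k'\coloneqq R(4+\gamma_k,\,4-\gamma_k)&-2k-2&-k-1\\
C_k\coloneqq R(4+\gamma_k,\,5-\gamma_k)&-1&0
\end{array}
\]
We also use $R(1,2)$, $R(1,3)$, and $R(1,4)$. These have index $0$, heights $1,2,3$, and weights $3,5,6$. In every sum below, all rising ramps end before any falling ramp begins. So $g\ge0$, and $\beta$ fits the window.

On the window, the profile is the linear function $g(\delta,1)+g(\delta+4,1)$. The jump of a ramp of index $k$ adds $1/(4k+2)$ to the load at $\gamma_k$. A rising ramp of index $j+1$ adds $1/(2j+1)$ to the profile at $\gamma_j$, and a falling ramp of index $j$ adds $1/(2j+3)$ to the profile at $\gamma_{j+1}$. There are no other contributions. Thus the load is at most $1$ provided that
\begin{equation}\label{eq:cap}
\begin{aligned}
\#\{\text{ramps of index }j\}+2\,\#\{\text{rising ramps of index }j+1\}&\le4j+2,\\
\#\{\text{ramps of index }j+1\}+2\,\#\{\text{falling ramps of index }j\}&\le4j+6.
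\end{aligned}
\end{equation}

For $j\ge1$, start with one of
\[
2U_j,\quad U_j+U_j',\quad2U_j',\quad U_j+U_{j+1},\quad U_j'+U_{j+1}.
\]
Their weights exceed $14j$ by $0,3,6,7,10$, and their heights exceed $4j$ by $0,1,2,2,3$. Add one of $D_j$, $D_j'$, $D_{j+1}'$. The resulting weights include every integer from $13j-2$ to $13j+10$, and the resulting heights lie between $2j-4$ and $2j+2$. When the height is nonnegative, cancel it with copies of $C_{j+1}$. Then~\eqref{eq:cap} holds. The height is negative only when $j=1$ and the weight is $11$ or $14$.

It remains to treat $\kappa\in\{8,9,10,11,14\}$. For $\kappa=14$, take $j=2$ and $g=U_2+4C_3$. For the other four values, take $j=0$ and write $\kappa$ as $3+5$, $3+6$, $5+5$, or $5+6$. Use the corresponding two ramps of index $0$, and cancel their height with at most five copies of $C_1$. Again~\eqref{eq:cap} holds.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main} for $i=0$]
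Let $c\coloneqq v-b+3\ge0$.

\emph{Case 1: $b=3$.} Apply Proposition~\ref{prop:count} with $m=1$ and $W'=1$. For $v\le2$, take $W=v$ and $\beta=0$. For $v\ge3$, take $W=2$ and $\beta=\chi_{1/(v-2)}$, which has load at most $1$ on $[0,1/(v-2)]$.

\emph{Case 2: $b\ge4$, and either $c=0$ or $b\le11$.} Here integral polytopes suffice; compare \cite{HT}. If $c=0$, take $\conv\{0,(1,0,0),(0,1,0),(0,0,b-3)\}$. If $c\ge1$ and $b\le c+5$, take
\[
\conv\{0,\ (1,0,0),\ (0,1,0),\ (1,1,c+1),\ (0,0,4-b)\}.
\]
This polytope lies in the slab $0\le x\le1$ and has $b$ lattice points. Since $b-4\le c+1$, the plane $z=0$ cuts it into two tetrahedra, one possibly degenerate, of normalized volumes $c+1$ and $b-4$. If $c\ge1$ and $c+5<b\le11$, take a pyramid of height $1$ over an integral polygon with $c$ interior and $b-c-1$ boundary lattice points. Such a polygon exists by \cite{Sco}, because $5\le b-c-1\le9$.

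\emph{Case 3: $b\ge12$ and $c\ge1$.} Take $\beta$ from Lemma~\ref{lem:hollow} with $\kappa=b-4$, and take $P$ from Lemma~\ref{lem:concave} with $m=(c+1)/2\ge1$. Let $P'$ be the image of $P$ under
\[
(y_1,y_2,z)\mapsto\bigl(y_1,\tfrac12(y_2-1),z\bigr).
\]
The lattice points of $tP'$ correspond to those lattice points of $tP$ that satisfy $y_2\equiv t\pmod2$. Since $\Phi(u)\equiv u\pmod2$, these lie in the columns with $n\equiv t\pmod2$, where $n=0$ stands for the origin. Each such column has integer length $m(t-n)+\beta_t(x,n)$.

There are $4n$ columns for each positive $n\le t$ with $n\equiv t\pmod 2$, and so $(t+1)^2$ columns in all. The squares of these values of $n$ add up to $\binom{t+2}3$. Hence the sum of $t-n$ over all the columns is $t(t+1)^2-4\binom{t+2}3=2\binom{t+1}3$. It follows that
\[
\ehr_{P'}(t)=(t+1)^2+(c+1)\binom{t+1}3+(b-4)\binom{t+2}3.
\]
This is the polynomial~\eqref{eq:ehr} for the triple $(0,b,v)$, and the proof of Theorem~\ref{thm:main} is complete.
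\end{proof}

\end{document}
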